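# Testing monotonicity of a hazard: necessary and sufficient conditions for asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom and Jongbloed proved that two $L_1$-type statistics for testing monotonicity of a hazard rate $h$ on $[0,a]$ are asymptotically normal at rate $n^{5/6}$ if $h$ and $h'$ are continuous and bounded away from zero. We show that, for an arbitrary nondecreasing hazard, this limit theorem holds if and only if the integral giving the asymptotic variance is finite. We also determine the order of the fluctuations at every point of the null hypothesis, give a necessary and sufficient condition for asymptotic normality under any normalization, and prove a Berry–Esseen bound. If $[0,a]$ is replaced by the whole support, finiteness of the variance integral no longer suffices. We identify the critical tail behavior: the limit theorem holds for Weibull distributions with shape parameter above one, and fails at every polynomial rate for the corresponding gamma distributions.

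## 1 Introduction

A lifetime distribution describes aging on an interval if its hazard rate is nondecreasing there. Let $X_1,\dots,X_n$ be a sample from a continuous distribution function $F$ on $[0,\infty)$, with cumulative hazard $H=-\log(1-F)$. The hypothesis of aging on $[0,a]$ says that $H$ is convex on $[0,a]$, and we assume this throughout. We write $h$ for the right derivative of $H$ and $h'$ for the derivative of $h$, which exists almost everywhere. The hazard may have jumps and a singular part. We place the origin at the left endpoint of the support, so that $h>0$ on $(0,a)$. Until Section 5 we assume $F(a)<1$.

Let $\mathbb F_n$ be the empirical distribution function and $\mathbb H_n=-\log(1-\mathbb F_n)$. Let $\hat H_n$ be the greatest convex minorant of $x\mapsto\mathbb H_n(x-)$ on $[0,a\wedge X_{(n)}]$, and put $\hat F_n=1-e^{-\hat H_n}$. Groeneboom and Jongbloed (2011) studied the test statistics
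$$
T_n=\int_{[0,a]}\{\mathbb H_n(x-)-\hat H_n(x)\}\,d\mathbb F_n(x),\qquad
U_n=\int_{[0,a]}\{\mathbb F_n(x-)-\hat F_n(x)\}\,d\mathbb F_n(x).
$$
Let $(Q_n,w)$ stand for either $(T_n,1)$ or $(U_n,1-F)$. For $h$ and $h'$ continuous and strictly positive on $[0,a]$, they proved that, with suitable centering constants $b_n$,
$$
n^{5/6}(Q_n-b_n)\xrightarrow{\mathcal D}N(0,\sigma_w^2),\qquad
\sigma_w^2=2^{4/3}\sigma^2\int_0^a w^2(1-F)^{1/3}\psi\,dH,\quad \psi=\Big(\frac{h^2}{h'}\Big)^{4/3}.\tag{1.1}
$$
Here $\sigma^2$ is a universal constant determined by Brownian motion with parabolic drift. For a constant hazard they found a non-normal limit at rate $n^{1/2}$.

Analogous central limit theorems for regression functions and densities are due to Durot and Tocquet (2003) and Kulikov and Lopuhaä (2008). The most general version known to us is that of Lopuhaä and Musta (2018). It covers $L_p$-distances in several models, for a twice continuously differentiable monotone function with derivative bounded away from zero. For concave distribution functions, Beare and Fang (2017) and Fang (2019) describe the behavior at rate $n^{1/2}$, where the limit is degenerate under strict concavity. Han and Kato (2022) give Berry–Esseen bounds for the different problem of isotonic regression at a point.

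The main result of this paper, Theorem 4.1, is that (1.1) holds if and only if
$$
J=\int_0^a\psi\,dH<\infty,
$$
where $\psi=\infty$ if $h'=0$. No other condition is needed. It rests on a Lindeberg–Feller type criterion valid on the entire null hypothesis (Theorem 4.2). For instance, $h(x)=1+x^p$, $p\ge1$, gives (1.1) for $p<7/4$, a normal limit at rate $n^{5/6}/\sqrt{\log n}$ for $p=7/4$, and no normal limit under any normalization for $p>7/4$. Theorem 5.1 treats the whole support.

From Groeneboom and Jongbloed (2011) we take the Brownian version of the statistics and the use of contact points to localize the minorant. In Section 2 we replace their equal blocks by a partition adapted to $h$, and bound the variance from below using the convexity of the statistic as a function of the Brownian path. Section 3 obtains normality from the Stein bound of Chatterjee (2009) and Nourdin and Peccati (2009). The converse combines Cramér's decomposition theorem with an inequality of Paouris and Valettas (2018). Sections 4 and 5 return to the empirical statistics.

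## 2 The local problem

Fix $\kappa>0$ with $1-F(a)\ge\kappa$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\kappa$. So does $\rho\in(0,1)$, which may increase from line to line. Put $G=F/(1-F)$, so that $dH=(1-F)\,dG$ and $dF=(1-F)^2dG$. In Sections 2 and 3, $n\ge1\vee G(a)^{-1}$ may be any real number, and $w:[0,a]\to[0,1]$ any piecewise continuous function with $\int w\,dF>0$.

For standard Brownian motion $W$, let $C_n$ be the greatest convex minorant on $[0,a]$ of
$$
V_n(x)=H(x)+n^{-1/2}W(G(x)),
$$
and define
$$
S_n=V_n-C_n,\qquad M(x)=\int_0^xw\,dF,\qquad D_n=\int_0^aS_n\,dM,\qquad v_n^2=\operatorname{var}(D_n).
$$
The zeros of $S_n$, which include $0$ and $a$, are called *contact points*. Let $\alpha(x)\le x\le\beta(x)$ be the nearest contact points on either side of $x$.

Put $x_0=0$ and
$$
x_j=\inf\Big\{x\in(x_{j-1},a):\ n\{G(x)-G(x_{j-1})\}\Big(1-\frac{h(x_{j-1})}{h(x)}\Big)^2\ge1\Big\},\qquad\inf\emptyset=a,
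$$
stopping at the first $m$ with $x_m=a$. Set $x_j=0$ for $j<0$ and $x_j=a$ for $j>m$. For the blocks $I_j=[x_{j-1},x_j]$, $1\le j\le m$, define
$$
\ell_j=\{G(x_j)-G(x_{j-1})\}\vee\frac1n,\qquad B_n^2=\frac1n\sum_j\ell_j^3,\qquad L_n=\frac{\max_j\ell_j^3}{\sum_j\ell_j^3}.
$$
Every block except possibly the last has $G$-length at least $1/n$, so $m$ is finite. If the last block has smaller $G$-length we call it *short*; in that case $m\ge2$ and $\ell_m\le\ell_1$. With $\delta_j=(n\ell_j)^{-1/2}\le1$, monotonicity and right continuity of $h$ give
$$
1-\frac{h(x_{j-1})}{h(x)}\le\delta_j\quad(x_{j-1}<x<x_j),\qquad
1-\frac{h(x_{j-1})}{h(x_j)}\ge\delta_j\quad(j<m).\tag{2.1}
$$
The following localization lemma is proved in the appendix.

**Lemma 2.1.**

(i) *For all $j$ and $k\ge1$, the probability that $[x_{j-k},x_{j+k}]$ contains no contact point is at most $2\rho^k$.*

(ii) *For each $j$ there is a constant $s_j$ such that the oscillation of $V_n(x)-s_jx$ on $I_j$ has $L_4$-norm $\lesssim(\ell_j/n)^{1/2}$. Moreover, $\|S_n(x)\|_4\lesssim(\ell_j/n)^{1/2}$ for $x\in I_j$.*

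Let $W'$ be an independent copy of $W$ and put $W^r=rW+\sqrt{1-r^2}\,W'$ for $0\le r\le1$. A superscript $r$ means that $W$ is replaced by $W^r$. Let $\mathcal G_{jk}$ be generated by the increments of $W\circ G$ and $W'\circ G$ within the blocks $I_i$, $|i-j|\le k$.

**Lemma 2.2.** *Let each $Y_j$ be a function of the restrictions to $I_j$ of $S_n,\alpha,\beta,S_n^r,\alpha^r,\beta^r$. Then, for any index set $A$,*
$$
\|Y_j-E(Y_j\mid\mathcal G_{jk})\|_2\lesssim\rho^k\|Y_j\|_4,\qquad
\operatorname{var}\Big(\sum_{j\in A}Y_j\Big)\lesssim\sum_{j\in A}\|Y_j\|_4^2 .
$$

**Proof.** Between two contact points, $C_n$ agrees with the minorant of $V_n$ taken over any interval containing both. Resample independently the increments outside $[x_{j-1-k},x_{j+k}]$, obtaining $Y_j^*$. Then $Y_j=Y_j^*$ if each of the four paths involved has contact points in both $[x_{j-1-k},x_{j-1}]$ and $[x_j,x_{j+k}]$. By Lemma 2.1(i) and Hölder's inequality, $\|Y_j-Y_j^*\|_2\lesssim\rho^k\|Y_j\|_4$, which gives the first bound.

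Since $\mathcal G_{ik}$ and $\mathcal G_{jk}$ are independent for $2k<|i-j|$, it follows that $|\operatorname{cov}(Y_i,Y_j)|\lesssim\rho^{|i-j|}\|Y_i\|_4\|Y_j\|_4$. Summation gives the second bound. $\square$

Put $D_{nj}=\int_{I_j}S_n\,dM$. The value $C_n(x)$ is the minimum, over $y\le x\le z$, of the value at $x$ of the chord of $V_n$ over $[y,z]$. It is therefore concave in $W$, and *each $D_{nj}$ is a nonnegative convex function of $W$*. The same representation shows that taking the minorant is a contraction in the supremum norm.

**Lemma 2.3.** *We have $v_n\lesssim B_n$. If $w\ge\kappa$, then $v_n\asymp B_n$, and there are independent standard normal variables $Z_j$, one for each block that is not short, such that*
$$
E\{(Z_j^2-1)D_{ni}\}\ge0\ \text{ for all } i,\qquad E\{(Z_j^2-1)D_{nj}\}\gtrsim n^{-1/2}\ell_j^{3/2}.\tag{2.2}
$$

**Proof.** Lemma 2.1(ii) gives
$$
\|D_{nj}\|_4\lesssim n^{-1/2}\ell_j^{3/2},\tag{2.3}
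$$
so the upper bound follows from Lemma 2.2.

Let $g_j(t)=(2\pi)^{-1}\sqrt{2\ell_j}\,\sin\big(2\pi\{t-G(x_{j-1})\}/\ell_j\big)$ on $G(I_j)$, and $g_j=0$ elsewhere. The $g_j'$ are orthonormal. Put $Z_j=\int g_j'\,dW$. Then $W-Z_jg_j$ is independent of $Z_j$, so $z\mapsto E(D_{ni}\mid Z_j=z)$ is convex and Lipschitz. For such a function $\phi$, with $\varphi$ the standard normal density, integration by parts gives
$$
E\{(Z_j^2-1)\phi(Z_j)\}=\int\varphi\,d\phi'\ \ge\ \varphi(R)\,\frac{\phi(R)+\phi(-R)-2\phi(0)}{R}\ \ge0,\qquad R>0.\tag{2.4}
$$
This proves the first part of (2.2).

Now take $\phi(z)=n^{1/2}\ell_j^{-3/2}E(D_{nj}\mid Z_j=z)$. By Jensen's inequality and (2.3), $\phi(0)\le c_1$. Let $O_j$ be the oscillation on $I_j$ of $V_n(x)-s_jx-n^{-1/2}Z_jg_j(G(x))$. It is independent of $Z_j$, and $EO_j\lesssim(\ell_j/n)^{1/2}$. Since $C_n$ lies below the chord of $V_n$ over $I_j$, and $S_n\ge0$,
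$$
S_n(x)\ge n^{-1/2}\{Z_jg_j(G(x))\}^+-O_j,\qquad x\in I_j.
$$
As $dM\ge\kappa^3dG$, we obtain $\phi(z)\ge c_2|z|-c_1$, where $c_1,c_2>0$ can be chosen to depend only on $\kappa$. Taking $R=4c_1/c_2$ in (2.4) completes the proof of (2.2).

Bessel's inequality for the orthonormal variables $(Z_j^2-1)/\sqrt2$ now gives $v_n^2\gtrsim B_n^2$, because a short block contributes at most half of $B_n^2$. $\square$

The next lemma relates the partition to $J$. Note that $J>0$, since $h'<\infty$ almost everywhere.

**Lemma 2.4.**

(i) $\liminf_n n^{5/3}B_n^2\ge J$.

(ii) *If $\bar\psi_j$ is the $dG$-average of $\psi$ on $I_j$, then $n^{2/3}\ell_j^2\lesssim1+\bar\psi_j$. Hence $n^{5/3}B_n^2\lesssim1+J$.*

(iii) *If $J<\infty$, then $L_n\to0$ and*
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\ n^{2/3}\sum_j\ell_j^3\,1\{\ell_j>Kn^{-1/3}\}=0.\tag{2.5}
$$

**Proof.** Define $u_n=n^{2/3}\ell_j^2$ on $[x_{j-1},x_j)$.

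(i) Let $h$ be differentiable at $x\in(0,a)$. Along any subsequence on which $u_n(x)$ is bounded, the block containing $x$ shrinks to $x$. Then eventually $j<m$, and (2.1) gives
$$
(n\ell_j)^{-1/2}\le1-\frac{h(x_{j-1})}{h(x_j)}=\Big\{\frac{(1-F(x))h'(x)}{h(x)^2}+o(1)\Big\}\ell_j .
$$
Thus $\liminf u_n(x)\ge\psi(x)$, also if $\psi(x)=\infty$. Apply Fatou's lemma to $n^{5/3}B_n^2\ge\int u_n\,dH$.

(ii) We may assume $\ell_j\ge4/n$, that is, $\delta_j\le1/2$. By (2.1),
$$
\kappa\int_{I_j}\psi^{-3/4}\,dG\le\int_{I_j}\frac{h'}{h}\,dx\le\log\frac{h(x_j-)}{h(x_{j-1})}\le2\delta_j.
$$
Jensen's inequality gives $\bar\psi_j\ge\{2\delta_j/(\kappa\ell_j)\}^{-4/3}\asymp n^{2/3}\ell_j^2$.

(iii) Conditional expectations of one integrable function are uniformly integrable. By (ii), the $u_n$ are therefore uniformly integrable with respect to $dG$, which is (2.5). It follows that $n^{2/3}\max_j\ell_j^3\to0$, and (i) gives $L_n\to0$. $\square$

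## 3 Central limit results for the Brownian version

Let $d(Y)=\sup_t|P(Y\le t)-\Phi(t)|$, with $\Phi$ the standard normal distribution function, and put $N_n=(D_n-ED_n)/v_n$.

**Theorem 3.1.**

(i) *If $v_n>0$, then $d(N_n)\lesssim L_n^{1/2}B_n^2/v_n^2$.*

(ii) *If $w\ge\kappa$ and $L_n$ stays away from zero along a subsequence, then no weak limit point of $N_n$ along that subsequence is normal or degenerate.*

**Proof.** (i) The functional $D_n$ is Lipschitz in $W$. It therefore has a Malliavin derivative $\nabla D_n\in L_2(dG)$, which almost surely gives its derivative in each fixed Cameron–Martin direction (Bogachev 1998, Section 5.11).

To compute it, let $\Pi g(x)$ be the linear interpolation of $g$ between $\alpha(x)$ and $\beta(x)$, with $\Pi g(x)=g(x)$ at contact points. The minorant of $V_n+g$ is at most $C_n+\Pi g$. Hence $g\mapsto\int(g-\Pi g)\,dM$ is a subgradient of $D_n$ as a function of $V_n$, and agrees with every two-sided directional derivative that exists. Taking $g(x)=\int_0^x\phi\,dG$ and using Fubini's theorem on each interval $(\alpha,\beta)$, we find
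$$
\nabla D_n=n^{-1/2}\xi_n,\qquad
\xi_n(x)=\frac1{\beta(x)-\alpha(x)}\int_{\alpha(x)}^{\beta(x)}\{M(y)-M(x)\}\,dy,\tag{3.1}
$$
with $\xi_n=0$ at contact points.

Now $|\xi_n|\le G(\beta)-G(\alpha)$. For $x\in I_j$, the interval $(\alpha(x),\beta(x))$ meets $I_i$ only if the blocks between $I_i$ and $I_j$ contain no contact point. By Lemma 2.1(i) and Minkowski's inequality,
$$
\|\xi_n(x)\|_8\lesssim\lambda_j:=\sum_i\rho^{|i-j|}\ell_i,\qquad x\in I_j.\tag{3.2}
$$

For any Wiener functional $D\in\mathbb D^{1,2}$ with variance $v^2>0$, the variable $\Gamma=\int_0^1\langle\nabla D(W),\nabla D(W^r)\rangle\,dr$ satisfies
$$
E\Gamma=v^2,\qquad d\big((D-ED)/v\big)\le2v^{-2}\operatorname{var}(\Gamma)^{1/2}.\tag{3.3}
$$
This is the Stein bound combined with Mehler's formula; see Chatterjee (2009) and Nourdin and Peccati (2009).

For $D=D_n$ we have $n\Gamma=\int_0^1\sum_jY_j(r)\,dr$, where $Y_j(r)=\int_{I_j}\xi_n\xi_n^r\,dG$. By (3.2), $\|Y_j(r)\|_4\lesssim\ell_j\lambda_j^2\le\lambda_j^3$. Lemma 2.2 and Young's convolution inequality give
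$$
n^2\operatorname{var}(\Gamma)\lesssim\sum_j\lambda_j^6\lesssim\sum_j\ell_j^6\le L_n\,(nB_n^2)^2,
$$
and (i) follows.

(ii) Suppose that $N_n$ converges to a normal or degenerate law along a further subsequence. We first separate the largest blocks from the others.

Let $p_j=\ell_j^3/\sum_i\ell_i^3$, and let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the ordered values, continued by zeros. We may assume that $p_{(i)}\to\pi_i$ for each $i$, where $\pi_1>0$ and $\sum\pi_i\le1$. Choose integers $K=K_n\to\infty$ so slowly that $\sum_{i\le5K^2}|p_{(i)}-\pi_i|\to0$. Let $A$ consist of the indices of the $K$ largest blocks (all blocks if $m<K$), and let $A'$ consist of the indices at distance more than $2K$ from $A$.

For an index set $S$, write $N(S)=v_n^{-1}\sum_{j\in S}(D_{nj}-ED_{nj})$. By Lemmas 2.2 and 2.3 and by (2.3),
$$
\operatorname{var}N(S)\lesssim\sum_{j\in S}p_j.\tag{3.4}
$$
At most $4K^2$ indices lie outside $A\cup A'$, and their total weight is at most $\sum_{K<i\le5K^2}p_{(i)}\to0$. Hence $N_n-N(A)-N(A')\to0$ in $L_2$.

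Condition $N(A)$ on the increments in the blocks within distance $K$ of $A$, and $N(A')$ on the increments in the other blocks. The two resulting variables are independent. At most $2K$ indices have any given distance from $A$, so by Lemma 2.2 both $L_2$-errors are $O(K\rho^K)$. Along a further subsequence, $(N(A),N(A'))$ thus converges to a pair $(N,N')$ of independent centered variables. Their sum is normal or degenerate. By Cramér's theorem, $N$ has a law $N(0,s^2)$ with $s\ge0$.

Paouris and Valettas (2018) proved that a square integrable convex function $Y$ of a Gaussian vector satisfies
$$
P\big(Y<EY-t\operatorname{var}(Y)^{1/2}\big)\le e^{-ct^2},\qquad t>1,
$$
with an absolute constant $c>0$. This extends to our convex functions of $W$ by conditioning on finitely many coordinates and passing to the limit.

Fix $k$, and let $A_k$ consist of the indices of the $k$ largest blocks. Since $D_{nj}\ge0$, (2.3) gives $N(A_k)\ge-c_1k$. By (3.4), there are constants $\varepsilon_k\to0$ with $\limsup_n\operatorname{var}N(A\setminus A_k)<\varepsilon_k^2$. Consequently
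$$
P(N<-c_1k-t\varepsilon_k)\le e^{-ct^2},\qquad t>1.
$$
Letting $t\to\infty$ gives $s^2\le\varepsilon_k^2/(2c)$ for every $k$, so $s=0$.

Thus $N(A)\to0$ in probability and, being bounded in $L_2$, also in $L_{3/2}$. But if $j$ is the index of a largest block, which we may take not to be short, (2.2) gives $E\{(Z_j^2-1)N(A)\}\gtrsim p_{(1)}^{1/2}$. This is a contradiction. $\square$

**Theorem 3.2.** *If $J<\infty$, then $n^{5/3}v_n^2\to\sigma_w^2$ and $n^{5/6}(D_n-ED_n)\xrightarrow{\mathcal D}N(0,\sigma_w^2)$.*

**Proof.** By (3.1) and (3.3),
$$
n^{5/3}v_n^2=\int_0^a\gamma_n\,dG,\qquad\gamma_n(x)=n^{2/3}\int_0^1E\{\xi_n(x)\xi_n^r(x)\}\,dr.
$$
Almost every $x\in(0,a)$ is a continuity point of $w$ with $0<h'(x)<\infty$. Fix such an $x$ and put $t_n=n^{-1/3}G'(x)^{1/3}\{2/h'(x)\}^{2/3}$. The process
$$
u\mapsto\frac{V_n(x+t_nu)-V_n(x)-h(x)t_nu}{\{G'(x)t_n/n\}^{1/2}}
$$
and its version for $W^r$ converge jointly in distribution, uniformly on compacta, to $W(u)+u^2$ and $W^r(u)+u^2$. The Brownian motions are now two-sided. In the appendix we show that, for some $c,\varepsilon_0>0$ depending on $F$ and $x$,
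$$
P\{\beta(x)-\alpha(x)>4\varepsilon\}\lesssim e^{-cn\varepsilon^3},\qquad0<\varepsilon\le\varepsilon_0.\tag{3.5}
$$
So all moments of $\{\beta(x)-\alpha(x)\}/t_n$ are bounded.

Almost surely, the minorant of $W(u)+u^2$ has no contact at zero, and its linear piece over zero touches the path only at its two endpoints (Groeneboom 1989). These endpoints are then the unique minimizer of the value of a chord at zero. Let $\zeta$ be their midpoint. Since $(\alpha(x),\beta(x))$ minimizes the chord value at $x$, the argmin continuous mapping theorem and (3.1) give
$$
t_n^{-1}\big(\xi_n(x),\xi_n^r(x)\big)\xrightarrow{\mathcal D}M'(x)\,(\zeta,\zeta^r).
$$
By the moment bounds,
$$
\gamma_n(x)\to\sigma_*^2\,M'(x)^2G'(x)^{2/3}\{2/h'(x)\}^{4/3},\qquad\sigma_*^2=\int_0^1E(\zeta\zeta^r)\,dr.\tag{3.6}
$$

To integrate this limit, put $\tilde\ell_i=\ell_i1\{\ell_i>Kn^{-1/3}\}$ and $\tilde\lambda_j=\sum_i\rho^{|i-j|}\tilde\ell_i$. By (3.2), $|\gamma_n|\lesssim K^2+n^{2/3}\tilde\lambda_j^2$ on $I_j$. The inequalities of Hölder and Young give
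$$
n^{2/3}\sum_j\ell_j\tilde\lambda_j^2\lesssim\Big(n^{2/3}\sum_j\ell_j^3\Big)^{1/3}\Big(n^{2/3}\sum_j\tilde\ell_j^3\Big)^{2/3}.
$$
By Lemma 2.4, the $\gamma_n$ are therefore uniformly integrable. Substituting $M'=wh(1-F)$ and $G'=h/(1-F)$ in (3.6), we find that $n^{5/3}v_n^2$ converges to the variance in (1.1), with $\sigma_*^2$ in place of $\sigma^2$.

Lemmas 2.3 and 2.4(i), applied with $w=1$, show that $\sigma_*^2>0$. So $B_n/v_n$ is eventually bounded, and asymptotic normality follows from Theorem 3.1(i) and Lemma 2.4(iii). Finally, comparison with Theorem 3.1 of Groeneboom and Jongbloed (2011) for $h(x)=1+x$ shows that $\sigma_*^2$ is their constant $\sigma^2$. $\square$

## 4 Embedding and the main results

We return to $(Q_n,w)=(T_n,1)$ or $(U_n,1-F)$. In the next two theorems the only assumption is that $H$ is convex on $[0,a]$, with $0<F(a)<1$.

**Theorem 4.1.** *If $J<\infty$, then*
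$$
n^{5/6}(Q_n-ED_n)\xrightarrow{\mathcal D}N(0,\sigma_w^2).
$$
*If $J=\infty$, then $n^{5/6}(Q_n-b_n)$ is not tight for any constants $b_n$.*

**Theorem 4.2.**

(i) *We have $v_n\asymp B_n$. The sequence $(Q_n-ED_n)/v_n$ is tight and has no degenerate limit point.*

(ii) *There exist $b_n$ and $c_n>0$ with $(Q_n-b_n)/c_n\xrightarrow{\mathcal D}N(0,1)$ if and only if $L_n\to0$.*

(iii) *For $n\ge2\vee G(a)^{-1}$, with a constant depending only on $\kappa$,*
$$
d\Big(\frac{Q_n-ED_n}{v_n}\Big)\lesssim L_n^{1/2}+\frac{\log n}{nB_n}.
$$
*If $h'/h^2$ is essentially bounded away from zero, the right side is $O(n^{-1/6}\log n)$.*

The last condition holds in particular under the assumptions of Groeneboom and Jongbloed (2011).

For the proofs, put $\Delta_n=\mathbb F_n-F$ and $\eta=c_0n^{-1}\log n$, with $c_0$ a large absolute constant. For each $n$ we can construct $W$ and the sample on one space so that, on an event $\Omega_n$ of probability $1-O(1/n)$,
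$$
\sup\big|\Delta_n-n^{-1/2}(1-F)\,W\circ G\big|\le\eta,\tag{4.1}
$$
$$
\Delta_n(I)^2\le\eta\,\{F(I)+\mathbb F_n(I)\}\quad\text{for all intervals }I.\tag{4.2}
$$
Here (4.1) is Theorem 3 of Komlós, Major and Tusnády (1975), with the Brownian bridge written as $(1-u)W(u/(1-u))$. Inequality (4.2) follows from the Vapnik–Chervonenkis relative deviation inequalities (Boucheron, Bousquet and Lugosi 2005, Theorem 5.1). The following lemma is stated in a local form that will also be used in Section 5.

**Lemma 4.1.** *Let $H$ be convex on $[y,z]$, and suppose that $1-F(z)\ge\kappa p$, where $p=1-F(y)$. Let $\hat H$ and $C$ be the minorants of $\mathbb H_n(\cdot-)$ and $V_n$ on $[y,z]$, and let $I\subset[y,z]$ be a fixed interval. Let $Q_n(I)$ be the integral defining $Q_n$, taken over $I$ and computed with $\hat H$. If $\eta/p$ is smaller than a constant depending on $\kappa$, then almost surely on $\Omega_n$,*
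$$
\Big|Q_n(I)-\int_I(V_n-C)\,w\,dF\Big|\lesssim\eta.
$$

**Proof.** Applying (4.2) to half-lines gives $|\Delta_n|\lesssim(\eta p)^{1/2}$ on $[y,z]$, so that $1-\mathbb F_n\asymp p$ there. Put
$$
A=\mathbb H_n-H=-\log\Big(1-\frac{\Delta_n}{1-F}\Big),\qquad\hat A=\hat H-H,\qquad S=A-\hat A .
$$
On $[y,z]$ we have $|A|\lesssim(\eta/p)^{1/2}$ and, by (4.1), $|\mathbb H_n-V_n|\lesssim\eta/p$. The contraction property yields
$$
0\le S\lesssim(\eta/p)^{1/2},\qquad|S-(V_n-C)|\lesssim\eta/p.\tag{4.3}
$$
The increment of $A$ over a subinterval $I'$ is $\lesssim|\Delta_n(I')|/p+(\eta p)^{1/2}F(I')/p^2$ in absolute value. Hence (4.2) gives, for disjoint subintervals $I_i'$,
$$
\sum_iA(I_i')^2\lesssim\eta/p.\tag{4.4}
$$

Write $S_-(x)=S(x-)$. The integrand of $U_n$ is
$$
\{1-\mathbb F_n(\cdot-)\}(e^{S_-}-1)=(1-F)S_-+O(\eta).
$$
In view of (4.3), it therefore suffices for both statistics to prove $|\int_IS_-w\,d\Delta_n|\lesssim\eta$.

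By the mean value theorem at each jump, $d\mathbb F_n=\{1-F+O((\eta p)^{1/2})\}\,d\mathbb H_n$. So $d\Delta_n$ differs from $(1-F)\,dA$ by a measure of total variation $\lesssim(\eta p)^{1/2}$ on $[y,z]$. With $q=1_Iw(1-F)$, whose supremum and total variation are $\lesssim p$, we get
$$
\int_IS_-w\,d\Delta_n=\int qS_-\,dS+\int qS_-\,d\hat A+O(\eta).
$$
In the first integral, $2S_-\,dS$ equals $d(S^2)$ minus the squared jumps of $A$. Integration by parts, (4.3) and (4.4) show that this integral is $O(\eta)$.

For the second, consider a maximal interval on which $\hat H$ is linear, and let $\omega$ be the oscillation of $A(\cdot-)$ on it. On this interval $\hat A$ is concave, lies below $A(\cdot-)$, and equals it at both endpoints. Thus $S_-\le\omega$, and the total variation of $\hat A$ is at most $2\omega$. Summing over these intervals and using (4.4), we bound the second integral in absolute value by $2p\sum\omega^2\lesssim\eta$. $\square$

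**Proof of Theorem 4.2.** Lemma 4.1 gives $|Q_n-D_n|\lesssim n^{-1}\log n$ outside an event of probability $\lesssim1/n$. Since $w\ge\kappa$, Lemma 2.3 gives $v_n\asymp B_n$. The bound in (iii) now follows from Theorem 3.1(i); the exceptional probability is absorbed because $B_n\lesssim1$. If $\psi$ is essentially bounded, Lemma 2.4 gives $\max_j\ell_j=O(n^{-1/3})$ and $B_n^{-1}=O(n^{5/6})$, and hence the stated rate.

For every $F$, Lemma 2.4(i) gives $v_n^{-1}=O(n^{5/6})$, so that
$$
(Q_n-ED_n)/v_n=N_n+o_p(1).\tag{4.5}
$$
Every subsequence has a further subsequence along which $L_n$ converges. By Theorem 3.1, the limit points of (4.5) along it are standard normal if the limit of $L_n$ is zero, and neither normal nor degenerate otherwise. This proves (i). Part (ii) follows from the same dichotomy and the convergence of types theorem. $\square$

**Proof of Theorem 4.1.** The first assertion follows from Theorem 3.2 and (4.5). If $J=\infty$, then $n^{5/6}v_n\to\infty$ by Lemmas 2.3 and 2.4(i). Tightness of $n^{5/6}(Q_n-b_n)$ would then give $(Q_n-b_n)/v_n\to0$ in probability, contradicting Theorem 4.2(i). $\square$

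A single zero of $h'$ can destroy asymptotic normality.

**Corollary 4.1.** *Let $h$ be absolutely continuous on $[0,a]$, with $h(0)>0$. Suppose that $h'(x)/|x-z|^\gamma$ is bounded away from zero and infinity, for some $z\in[0,a]$ and $\gamma\ge0$.*

(i) *If $\gamma<3/4$, then (1.1) holds.*

(ii) *If $\gamma=3/4$, then $v_n$ has exact order $n^{-5/6}\sqrt{\log n}$, and $(Q_n-ED_n)/v_n\xrightarrow{\mathcal D}N(0,1)$.*

(iii) *If $\gamma>3/4$, then $v_n$ has exact order $n^{-(\gamma+3)/(2\gamma+3)}$, and $Q_n$ is not asymptotically normal under any normalization.*

**Proof.** Here constants may depend on $h$. Part (i) follows from Theorem 4.1.

By continuity of $h$, the second inequality in (2.1) is an equality. For $j<m$ and $x\in I_j$ it gives $n\ell_j^3(\ell_j+|x-z|)^{2\gamma}\asymp1$, that is,
$$
\ell_j\asymp n^{-1/3}(r_n+|x-z|)^{-2\gamma/3},\qquad r_n=n^{-1/(2\gamma+3)}.
$$
For $j=m$ the upper bound still holds, so the last block has length $O(r_n)$. Therefore
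$$
\max_j\ell_j\asymp r_n,\qquad\sum_j\ell_j^3\asymp n^{-2/3}\int_0^1(r_n+t)^{-4\gamma/3}\,dt.
$$
For $\gamma=3/4$ the sum has order $r_n^3\log n$, and for $\gamma>3/4$ it has order $r_n^3$. Apply Theorem 4.2. $\square$

## 5 Further limit results: the whole support

Now let $a\le\infty$ be the right endpoint of the support, with $H$ convex on $[0,a)$. The largest observations can then pull the minorant down over a long range.

**Theorem 5.1.**

(i) *Suppose that $H^2h'/h^2\to\infty$ as $x\uparrow a$, outside a null set. If $\sigma_w^2<\infty$, then (1.1) holds with $b_n$ a median of $Q_n$. If $\sigma_w^2=\infty$, then $n^{5/6}(Q_n-b_n)$ is not tight for any $b_n$.*

(ii) *Suppose that $a=\infty$, $h(\infty)<\infty$ and $h(\infty)-h(x)=O(1/x)$. Then $n^\gamma(Q_n-b_n)$ is not tight for any $\gamma>0$ and any $b_n$.*

**Remark 5.1.** The tail condition in (i) is sharp in the following sense. If, near $a$, $h$ is locally absolutely continuous and $H^2h'/h^2$ is bounded, then $\log\{h(a-)/h\}=O(1/H)$, and (ii) applies.

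Part (i) gives (1.1) for the uniform and Gompertz distributions and for Weibull distributions with shape parameter above one. For a gamma distribution with shape parameter $k>1$ we have $H^2h'/h^2\to k-1$. So (ii) applies, although $\sigma_w^2$ is finite.

**Proof.** We have $H(X_{(i)})=\sum_{k\le i}e_k/(n-k+1)$, with independent standard exponential $e_k$. Kolmogorov's inequality therefore gives
$$
R_n:=\sup_{x\le X_{(n)}}|\mathbb H_n(x-)-H(x)|=O_p(1).\tag{5.1}
$$

(i) Put $y_u=H^{-1}(u)$ and $k_n=\lceil\frac67\log n\rceil$. Fix an integer $K\ge2$ such that $h'/h^2\ge H^{-2}$ almost everywhere beyond $y_{K-1}$. We claim that, with probability tending to one, $\hat H_n$ touches $\mathbb H_n(\cdot-)$ in each interval $(y_k,y_{k+1})$, $K-1\le k\le k_n$.

Let $\Psi_k$ be the difference between $H$ and its tangent at $y_{k+1/2}$:
$$
\Psi_k(y_u)=\int_{k+1/2}^u\Big\{1-\frac{h(y_{k+1/2})}{h(y_t)}\Big\}\,dt.
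$$
Since $d\log h\ge(h'/h^2)\,dH$, we have $\Psi_k\ge(k+1)^{-2}/16$ outside $(y_k,y_{k+1})$. On $\{H\le\frac78\log n\}$, (4.2) gives $|\mathbb H_n-H|=O(n^{-1/16}\sqrt{\log n})$, which is of smaller order.

Let $\omega_n\to\infty$ be the essential infimum of $H^2h'/h^2$ beyond $y_{k_n}$. On $\{H>\frac78\log n\}$ we have, uniformly in $k\le k_n$,
$$
\Psi_k\ge\int_{k_n+1}^{(7/8)\log n}\Big\{1-\exp\Big(-\frac{\omega_n(t-k_n-1)}{\log^2n}\Big)\Big\}\,dt\to\infty,
$$
which dominates (5.1). So, with probability tending to one, the minimum of $\mathbb H_n(x-)-h(y_{k+1/2})x$ is attained in $(y_k,y_{k+1})$ for all these $k$. This proves the claim.

On this event, $\hat H_n$ agrees on $[0,y_K]$ with the minorant over $[0,y_{K+1}]$. For $K\le k<k_n$ it agrees on $[y_k,y_{k+1}]$ with the minorant over $[y_{k-1},y_{k+2}]$. By (5.1), the region beyond $y_{k_n}$ contributes $O_p(n^{-6/7})$ to $Q_n$. Applying Lemma 4.1 to the $O(\log n)$ remaining pieces gives
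$$
Q_n=D_n^{(K)}+\sum_{K\le k<k_n}\tilde D_{nk}+o_p(n^{-5/6}).\tag{5.2}
$$
Here $D_n^{(K)}$ is the functional of Section 2 on $[0,y_{K+1}]$ with weight $w1_{[0,y_K]}$, and $\tilde D_{nk}=\int_{y_k}^{y_{k+1}}(V_n-C)w\,dF$, with $C$ the minorant over $[y_{k-1},y_{k+2}]$.

Move the origin to $y_{k-1}$. Then $e^{k-1}\tilde D_{nk}$ is a functional as in Section 2, with cumulative hazard $H(y_{k-1}+\cdot)-(k-1)$, sample size $ne^{-(k-1)}$ and $\kappa=e^{-3}$. On this window $\psi\le(k+2)^{8/3}$. Lemmas 2.3 and 2.4(ii) give
$$
n^{5/6}\operatorname{var}(\tilde D_{nk})^{1/2}\le c\,e^{-k/6}k^{4/3}\tag{5.3}
$$
with an absolute constant $c$, and the right side is summable in $k$.

If $\sigma_w^2<\infty$, Theorem 3.2 applies to $D_n^{(K)}$, and its limit variance tends to $\sigma_w^2$ as $K\to\infty$. Letting $K$ tend to infinity slowly with $n$ in (5.2), we obtain (1.1) for some constants $b_n$. These may be replaced by medians, since the limit law has the unique median zero.

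If $\sigma_w^2=\infty$, then $\int_0^{y_{K-1}}\psi\,dH=\infty$, because $\psi\le H^{8/3}$ beyond $y_{K-1}$. By the proof of Theorem 4.1, the functional on $[0,y_{K+1}]$ with the full weight $w$ is not tight at rate $n^{5/6}$ under any centering. It differs from $D_n^{(K)}$ by an integral over $[y_K,y_{K+1}]$. For large $n$, (2.1) shows that the blocks meeting this interval lie beyond $y_{K-1}$. They have length $O(n^{-1/3})$ by Lemma 2.4(ii), so the difference has variance $O(n^{-5/3})$ by Lemma 2.2 and (2.3). The assertion now follows from (5.2) and (5.3).

(ii) Rescale so that $h(\infty)=1$. Then $H(x)\sim x$, the function $\phi(x)=x-H(x)$ is nondecreasing, and $\phi(3y)-\phi(y)\le c_1$ for large $y$. Choose $K$ with $P(R_n\le K)\ge1/2$ for all $n$, and choose $0<\delta<\min(\gamma/5,1/4)$. Put $K'=2(2K+c_1+1)/\delta$.

Replace the largest observation by $z=H^{-1}(H(X_{(n)})+K')$, and mark the resulting quantities with a star. The new ordered sample has the law of the original one conditioned on $e_n>K'$, an event of probability $e^{-K'}$. So if $n^\gamma(Q_n-b_n)$ were tight, then $n^\gamma(Q_n^*-b_n)$ would be tight, and hence so would $n^\gamma(Q_n^*-Q_n)$.

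Moving the highest point to the right lowers all chords ending in it, so $\hat H_n^*\le\hat H_n$. The largest observation contributes zero to both $Q_n$ and $Q_n^*$. Suppose that $R_n\le K$ and that $n$ is large, and put $y=\delta\log n$. Then $3y<X_{(n-1)}$ and $z\le2\log n$.

The convex function $\hat H_n^*(x)-x$ is at most $K-\phi(y)$ at $y$, and at most $K-K'-\phi(z)\le K-K'-\phi(y)$ at $z$. For $x\in[2y,3y]$ it follows that
$$
\hat H_n^*(x)\le x-\phi(y)+K-K'\delta/2\le H(x)-K-1\le\hat H_n(x)-1.
$$
Since $R_n\le K$, the interval $[2y,3y]$ has empirical mass at least $c_2n^{-2\delta}$, and $e^{-\hat H_n}\ge e^{-K}n^{-3\delta}$ on it. Thus $T_n^*-T_n\ge c_2n^{-2\delta}$ and $U_n^*-U_n\ge c_3n^{-5\delta}$ with probability at least $1/2$. As $5\delta<\gamma$, this contradicts tightness. $\square$

**Remark 5.2.** We have not identified the non-normal limit laws in Corollary 4.1(iii), and we do not know whether the logarithm in Theorem 4.2(iii) can be removed. Theorem 5.1 leaves open irregular tails that satisfy neither of its two conditions.

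## Appendix

Neighboring blocks may have very different lengths. The following estimate does not require them to be comparable.

**Lemma A.1.** *Let $Y(t)=W(t)+\int_0^tb(u)\,du$ on $[0,T]$, with $b\ge0$ deterministic and integrable. Let $0=t_0<\dots<t_k\le T$, and suppose that $b\ge d_i:=\kappa(t_i-t_{i-1})^{-1/2}$ on $(t_i,T)$ for $1\le i\le k$. Then*
$$
P\Big(\min_{[t_k,T]}Y\le\min_{[0,t_k]}Y\Big)\le\rho^k.
$$

**Proof.** Put $R_i=Y(t_i)-\min_{[0,t_i]}Y$, $b_0=0$ and $b_i=\max(d_1,\dots,d_i)$. With $\ell=t_i-t_{i-1}$, we have
$$
R_i\ge(R_{i-1}+b_{i-1}\ell+\sqrt\ell\,Z)^+,
$$
where $Z$ is standard normal and independent of $R_{i-1}$. Let $q=Ee^{-\kappa Z^+}<1$, and choose $\theta\in(0,1)$ so small that $q^{1-\theta}e^{\theta\kappa^2/2}<1$.

If $b_{i-1}\ge\theta d_i$, we use $b_i\ge b_{i-1}$ to get
$$
E(e^{-b_iR_i}\mid R_{i-1})\le e^{-b_{i-1}^2\ell/2}e^{-b_{i-1}R_{i-1}}\le e^{-\theta^2\kappa^2/2}e^{-b_{i-1}R_{i-1}}.
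$$
If $b_{i-1}<\theta d_i$, we use $b_i\ge d_i$ to get
$$
E(e^{-b_iR_i}\mid R_{i-1})\le\min\big(q,\ e^{\kappa^2/2-d_iR_{i-1}}\big)\le q^{1-\theta}e^{\theta\kappa^2/2}e^{-b_{i-1}R_{i-1}}.
$$
Hence $Ee^{-b_kR_k}\le\rho^k$. After $t_k$ the drift is at least $b_k$, so the conditional probability that $Y$ ever falls to $Y(t_k)-R_k$ is at most $e^{-2b_kR_k}$. $\square$

**Proof of Lemma 2.1.** In the time scale $t=G(x)$, the process $\sqrt n\,\{V_n(x)-sx\}$ is Brownian motion with drift
$$
\sqrt n\,\{1-F(x)\}\{1-s/h(x)\}.\tag{A.1}
$$
Its minimizers are contact points.

(i) We may assume $0<j-k$ and $j+k<m$, since $0$ and $a$ are contact points. Take $s=h(x_j)$. To the right of $x_j$ the drift is nonnegative. For $j<i\le j+k$ and $x>x_i$, (2.1) shows that it is at least $\kappa\sqrt n\,\delta_i=\kappa\ell_i^{-1/2}$. By Lemma A.1, there is a minimizer beyond $x_{j+k}$ with probability at most $\rho^k$.

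The same argument applies to the left of $x_j$ after reversing time. Indeed, for $j-k<i\le j$ and $x<x_{i-1}$,
$$
s/h(x)-1\ge h(x_i)/h(x_{i-1})-1\ge\delta_i.
$$

(ii) Take $s_j=h(x_{j-1})/(1-\delta_j/2)$ and put $Y(x)=V_n(x)-s_jx$. By (2.1), $|1-s_j/h|\le\delta_j$ inside $I_j$. The oscillation of $EY$ on $I_j$ is therefore at most $\delta_j\ell_j=(\ell_j/n)^{1/2}$. Brownian scaling gives the same order for the random part.

Again by (2.1), $1-s_j/h\ge\delta_j/2$ to the right of $I_j$, and $s_j/h-1\ge\delta_j/2$ to its left. So the drift (A.1), read outward from $I_j$, is at least $\kappa\ell_j^{-1/2}/2$. On either side, the largest fall of $Y$ below its value at the endpoint of $I_j$ is thus stochastically bounded by an exponential variable with mean $(\ell_j/n)^{1/2}/\kappa$. Since $S_n(x)\le Y(x)-\min_{[0,a]}Y$, the bound on $S_n$ follows. $\square$

**Proof of (3.5).** Take $s=h(x+\varepsilon)$. Since $0<h'(x)<\infty$, both $h(x+3\varepsilon/2)-s$ and $s-h(x+\varepsilon/2)$ are at least $h'(x)\varepsilon/4$ for small $\varepsilon$. Read outward from $[x+\varepsilon/2,x+3\varepsilon/2]$, the drift (A.1) is therefore at least $b=c_1\sqrt n\,\varepsilon$.

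In the time scale $G$, each of the two adjacent intervals $[x,x+\varepsilon/2]$ and $[x+3\varepsilon/2,x+2\varepsilon]$ contains $k=\lfloor c_2n\varepsilon^3\rfloor$ consecutive intervals of length $\kappa^2/b^2$. By Lemma A.1, there is a contact point in $[x,x+2\varepsilon]$ with probability at least $1-2\rho^k$. The interval $[x-2\varepsilon,x]$ is treated in the same way. $\square$
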